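# A short proof of Lev's discrete norm inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev proved that the operator norm of a complex matrix is attained on zero-one vectors, up to a factor logarithmic in the height of the matrix. We prove both of his inequalities, in full generality and with smaller constants, using one extremal choice and one integral. A separate short argument shows that the logarithmic factors are necessary even for graphs, which answers a question of Lev.

## 1. Introduction

Let $A$ be a non-zero complex $m\times n$ matrix. Write $\|A\|$ for its Euclidean operator norm, $\|A\|_1$ for its largest absolute column sum, and $\|A\|_\infty$ for its largest absolute row sum. Following Lev [8], define

$$
\|A\|_\Delta=\max_{S}\frac{\|A\mathbf 1_S\|}{\sqrt{|S|}},\qquad
\|A\|_P=\max_{S,T}\frac{|\mathbf 1_T^{t}A\mathbf 1_S|}{\sqrt{|S||T|}},\qquad
h(A)=\frac{\sqrt{\|A\|_1\|A\|_\infty}}{\|A\|}.
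$$

Here $S\subseteq[n]$ and $T\subseteq[m]$ are non-empty, and $\mathbf 1_S,\mathbf 1_T$ are their indicator vectors. Clearly $\|A\|_P\le\|A\|_\Delta\le\|A\|$. The *height* $h(A)$ is at least $1$, because the eigenvalue $\|A\|^2$ of $A^*A$ is at most $\|A^*A\|_1\le\|A\|_\infty\|A\|_1$. Logarithms are natural.

### Previous results

Bollobás and Nikiforov [2] proved $\|A\|=O(\|A\|_P\log n)$ for Hermitian matrices of order $n\ge2$. Bilu and Linial [1, Lemma 3.3] obtained the dimension-free bound

$$\|A\|=O\bigl(\|A\|_P\,(1+\log(\|A\|_\infty/\|A\|_P))\bigr)$$

for real symmetric matrices with small diagonal, testing only disjoint sets $S,T$. This gave their converse to the expander mixing lemma.

Butler [5] proved a degree-normalized analogue for non-negative matrices. Related logarithmic inequalities between measures of dependence go back to Bradley, Bryc and Janson [3, 4] and to Bulinskii, and Peyre [10] found the sharp form in that setting. See [9] for this history.

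For arbitrary complex matrices, the best bounds in terms of the height that I know are Lev's [8, Theorems 1 and 2]:

$$
\|A\|\le 8\sqrt2\,\sqrt{\log h(A)+2}\;\|A\|_\Delta,
\qquad
\|A\|\le 32\sqrt2\,\bigl(\log h(A)+4\bigr)\,\|A\|_P. \tag{1}
$$

The second is quoted with the same constants in [9, Theorem B.1].

### What is new

The main contribution is a short, self-contained proof of the following strengthening of (1).

**Theorem 1.** *Every non-zero complex matrix $A$ satisfies*

$$\|A\|\le 16\,\log\bigl(16h(A)\bigr)\,\|A\|_P \tag{2}$$

*and*

$$\|A\|\le 4\sqrt2\,\sqrt{\log\bigl(4h(A)\bigr)}\;\|A\|_\Delta. \tag{3}$$

Since $\log4<2$ and $\log16<4$, this improves the two bounds in (1) by factors of more than $2$ and $2\sqrt2$ respectively, at every height.

Lev's proof starts with a lemma of Tao, which cuts a singular vector into scales and bounds the interactions between pairs of scales. Four further lemmas round vectors of small height to zero-one vectors, and this rounding is applied twice. The shorter argument of Bilu and Linial, for real symmetric matrices, rounds a vector to powers of two and then estimates a double sum over pairs of scales.

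The proof below does not round or decompose the singular vectors, so there are no pairs of scales to estimate. We choose the set $S$ on which a singular vector has the largest normalized sum. The rest is Markov's inequality for the single vector $A\mathbf 1_S$. No auxiliary lemma is needed.

The ingredients are classical. The choice of $S$ imitates Gershgorin's device of looking at the largest coordinate of an eigenvector, with sets in place of coordinates. Testing on indicators and integrating over level sets are standard in real interpolation (see, for example, [6]). The quantity $\mu$ below is equivalent to the weak $\ell^2$ norm.

Section 2 contains the entire proof. Sections 3 and 4 are supplements.

## 2. Proof of Theorem 1

Put $\sigma=\|A\|$, $a=\|A\|_1$, $b=\|A\|_\infty$ and $p=\|A\|_P$. For a vector $v$, write

$$v(S)=\sum_{j\in S}v_j,\qquad \mu(v)=\max_{S\ne\varnothing}\frac{|v(S)|}{\sqrt{|S|}}.$$

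**The extremal set.** Take non-zero singular vectors $x,y$ with $Ax=\sigma y$ and $A^*y=\sigma x$. Replacing $A$ by $A^*$ swaps $x$ and $y$ and does not affect (2). So, after scaling both vectors, we may assume $\mu(y)\le\mu(x)=1$.

Choose $S\neq\varnothing$ with $|x(S)|=\sqrt{|S|}$, and let $w=A\mathbf 1_S$. Then

$$|y^*w|=\sigma\,|x^*\mathbf 1_S|=\sigma\sqrt{|S|}.$$

By the triangle inequality, one of the four non-negative vectors $(\operatorname{Re}w)_\pm$, $(\operatorname{Im}w)_\pm$ (the coordinatewise positive and negative parts), say $u$, satisfies $|y^*u|\ge\frac14\sigma\sqrt{|S|}$.

**The integral.** For $t>0$ let $T_t=\{j:u_j>t\}$. On $T_t$, the vector $u$ agrees with one of $\pm\operatorname{Re}w$, $\pm\operatorname{Im}w$. Together with the definitions of $a$ and $p$, this gives

$$t\,|T_t|\le |w(T_t)|\le\min\Bigl\{a|S|,\ p\sqrt{|S||T_t|}\Bigr\}.$$

Hence

$$\sqrt{|T_t|/|S|}\le\min\Bigl\{\sqrt{a/t},\ p/t\Bigr\}.$$

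Since $0\le u_j\le|w_j|\le b$, we have $u=\int_0^b\mathbf 1_{T_t}\,dt$. Since $\mu(y)\le1$, we have $|y^*\mathbf 1_{T_t}|\le\sqrt{|T_t|}$. Therefore, for every $R\ge1$,

$$
\frac\sigma4\le\int_0^b\sqrt{\frac{|T_t|}{|S|}}\,dt
\le\int_0^{b/R^2}\sqrt{\frac at}\,dt+\int_{b/R^2}^b\frac pt\,dt
=\frac{2\sqrt{ab}}R+2p\log R. \tag{4}
$$

Take $R=16h(A)=16\sqrt{ab}/\sigma$. The first term on the right is then $\sigma/8$, so $\sigma\le16p\log R$. This is (2).

**The second inequality.** Let $B=A^*A$. Then $\|B\|=\sigma^2$ and $\|B\|_1=\|B\|_\infty\le ab$, so $h(B)\le h(A)^2$. Also

$$|\mathbf 1_T^tB\mathbf 1_S|\le\|A\mathbf 1_T\|\,\|A\mathbf 1_S\|,$$

so $\|B\|_P\le\|A\|_\Delta^2$. Applying (2) to $B$ gives

$$\sigma^2\le16\log\bigl(16h(A)^2\bigr)\,\|A\|_\Delta^2=32\log\bigl(4h(A)\bigr)\,\|A\|_\Delta^2.$$

This is (3). ∎

## 3. Consequences

**The Bilu–Linial form.** Taking $R=\sqrt{ab}/p\ge1$ in (4) gives, for every non-zero complex matrix,

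$$\|A\|\le8\,\|A\|_P\left(1+\log\frac{\sqrt{\|A\|_1\|A\|_\infty}}{\|A\|_P}\right). \tag{5}$$

If $A$ is real, then $w$ has at most two non-zero parts, so $\sigma/4$ in (4) improves to $\sigma/2$. The leading constants in (2) and (5) become $8$ and $4$. If $A$ is non-negative, there is only one part, and they become $4$ and $2$.

**The second singular value.** The deduction of [8, Theorems 3 and 4] carries over with the new constants. Let $A$ have second singular value $\sigma_2>0$. Let $A_0$ be the matrix of the same size whose entries all equal the mean entry of $A$, and put $K=2\sqrt{\|A\|_1\|A\|_\infty}/\sigma_2$.

Since $A_0$ has rank at most one, it annihilates a unit vector in the span of the first two right singular vectors of $A$. Thus $\|A-A_0\|\ge\sigma_2$. Averaging gives $\|A_0\|_1\le\|A\|_1$ and $\|A_0\|_\infty\le\|A\|_\infty$, so $h(A-A_0)\le K$. Theorem 1 now yields

$$\|A-A_0\|_P\ge\frac{\sigma_2}{16\log(16K)},\qquad
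\|A-A_0\|_\Delta\ge\frac{\sigma_2}{\sqrt{32\log(4K)}}.$$

**The converse to the expander mixing lemma.** Let $A$ be the adjacency matrix of a $d$-regular graph on $n$ vertices, and let $0<\alpha\le2d$. Suppose that

$$\bigl|e(S,T)-d|S||T|/n\bigr|\le\alpha\sqrt{|S||T|}$$

for all vertex sets $S,T$, where $e(S,T)=\mathbf 1_T^tA\mathbf 1_S$. The real case of (4), applied to $A-A_0$ with $R=2d/\alpha$, gives

$$\sigma_2\le4\alpha\bigl(1+\log(2d/\alpha)\bigr).$$

## 4. Sharpness for graphs

The rank-one matrix $(1/\sqrt{ij})$ shows that the orders $\log h$ and $\sqrt{\log h}$ in Theorem 1 are optimal [1, 8]. Lev [8, §1.3] asked whether they remain optimal for adjacency matrices of graphs; see also [7]. His Theorem 5 gives graphs in which the two losses are at least of order $(\log h)^{1/2}$ and $(\log h)^{1/4}$.

A random graph modelled on the rank-one example attains the full orders.

**Proposition 2.** *For every integer $q\ge55$ there is a simple graph on $q^4$ vertices whose adjacency matrix $A$ satisfies*

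$$h(A)\le q,\qquad \|A\|_P\le\frac{12\,\|A\|}{\log q},\qquad \|A\|_\Delta\le\frac{6\,\|A\|}{\sqrt{\log q}}.$$

*Proof.* Let $n=q^4$, $N=q^3$, and $z_i=\sqrt{N/(N+i)}$ for $i\in[n]$. For every $S\subseteq[n]$,

$$z(S)\le\sum_{i=1}^{|S|}\sqrt{N/i}\le2\sqrt{N|S|}.$$

Moreover,

$$L:=\frac{\|z\|^2}N\ge\log\frac{N+n+1}{N+1}\ge\log q\ge4.$$

Join each pair of distinct vertices $i,j$ independently with probability $z_iz_j$. Let $A$ be the adjacency matrix and put $W=A-\mathbb EA$. A term $W_{ij}W_{jk}W_{kl}W_{li}$ of $\operatorname{tr}W^4$ has absolute value at most $1$, and has mean zero unless $i=k$ or $j=l$. Hence

$$\mathbb E\|W\|^4\le\mathbb E\operatorname{tr}W^4\le2n^3=2N^4.$$

The matrix $zz^t-\mathbb EA$ is diagonal with entries in $[0,1]$. So some outcome satisfies $\|A-zz^t\|\le2^{1/4}N+1\le2N$. For this outcome, the triangle inequality gives

$$
\begin{aligned}
\|A\|&\ge LN-2N\ge LN/2,\\
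\|A\|_P&\le4N+2N=6N,\\
\|A\|_\Delta&\le2N\sqrt L+2N\le3N\sqrt L.
\end{aligned}
$$

Since $L\ge\log q$, both norm bounds follow. Finally, $h(A)\le n/\|A\|\le n/N=q$. ∎
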